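# A sharper Ramsey formula for the chromatic gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let gap(n) be the largest difference between the chromatic number and the clique number of an n-vertex graph. Gyárfás, Sebő and Trotignon expressed gap(n) through the Ramsey numbers R(3,k), with an error of at most 3 that can occur on 15 values of n per Ramsey number. For n ≥ 3600 we reduce the error to 1 and the number of exceptional values to at most five. We also improve both constants for every n. After a Ramsey number that exceeds its predecessor by at least 13, we characterise the exceptions exactly. The proofs use a covering lemma for triangles and new lower bounds on differences of Ramsey numbers.

## 1. Introduction

Let θ(G) be the clique cover number of G, let α(G) be its independence number, and put gap(G) = θ(G) − α(G). Let gap(n) be the maximum gap of an n-vertex graph. By complementation, this is also the maximum of χ − ω. Let s(t) be the least order of a graph with gap t; a graph attaining it is *t-extremal*. Define gap₂(n) and s₂(t) in the same way for triangle-free graphs.

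By a *Ramsey number* we mean a number R_k = R(3,k). Put α(n) = k for R_k ≤ n < R_{k+1}, and let

$$f(n)=\lceil n/2\rceil-\alpha(n).$$

A triangle-free graph of order n with independence number α(n) shows that gap(n) ≥ gap₂(n) ≥ f(n).

### Previous results

Gyárfás, Sebő and Trotignon [5] proved that:

- gap(n) ≤ f(n) + 3 for all n;
- gap(n) = f(n) unless n ∈ [R, R+14] for a Ramsey number R;
- s₂(t) − s(t) ≤ 10 for all t.

They also determined gap₂ in terms of Ramsey numbers and conjectured that gap = gap₂. I know of no later improvement of these bounds. Biró, Füredi and Jahanbekam [1] determined the least α for given n and θ ≥ (n+3)/2, which leaves open the contribution of graphs with smaller θ.

For k ≥ 3, the known lower bounds on R_{k+1} − R_k, R_{k+2} − R_k and R_{k+3} − R_k are 3, 7 and 11; see [2, 5, 7, 8]. Erdős and Sós conjectured that R_{k+1} − R_k → ∞.

### New results

**Theorem 1.** Let R be the largest Ramsey number not exceeding n.

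1. If n ≥ 3600, then f(n) ≤ gap(n) ≤ f(n) + 1. Moreover gap(n) = f(n), unless n is even and n ≤ R+5, or n is odd and n ≤ R+2.
2. For every n we have gap(n) ≤ f(n) + 2. Moreover gap(n) = f(n), unless n is even and n ≤ R+7, or n is odd and n ≤ R+4.
3. For every t we have s₂(t) − s(t) ≤ 4.

Every even Ramsey number R satisfies

$$\operatorname{gap}(R)\ge f(R-1)=f(R)+1. \tag{1}$$

So the upper bound in part 1 is attained at every even Ramsey number in its range.

**Theorem 2.** Suppose that R_k − R_{k−1} ≥ 13 and R_k ≤ n < R_{k+1}. Then gap(n) = f(n) + 1 in the following two cases, and gap(n) = f(n) in all others.

- n = R_k is even.
- n = R_k + 1 is even, and either gap₂(n) = f(n) + 1, or some n-vertex graph with α < k contains neither K₄ nor two disjoint triangles.

The hypothesis holds for infinitely many k, since R_k/k → ∞. It holds for all large k if the Erdős–Sós conjecture is true. It is remarked without proof in [5] that only one value of s remains uncertain after a well-separated Ramsey number. Theorem 2 determines this value when R_k is even, and identifies what it depends on when R_k is odd.

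**Theorem 3.** For k ≥ 3 we have R_{k+2} ≥ R_k + 8 and R_{k+3} ≥ R_k + 12.

**Theorem 4.** s(7) = 27, s(9) = 33 and s(11) = 39.

The full conjecture gap = gap₂ is not proved here.

## 2. Preliminaries

Deleting a clique lowers the gap by at most 1. In particular, gap(n) ≥ t if and only if n ≥ s(t), and likewise for gap₂ and s₂.

Let r(a) = R_{a+1} − 1 be the largest order of a triangle-free graph with α ≤ a. Thus α(n) ≤ a if and only if n ≤ r(a). We use the following published facts.

**(R1)** The values r(0), …, r(8) are 0, 2, 5, 8, 13, 17, 22, 27, 35. The values r(9), …, r(20) are at least 39, 45, 51, 58, 65, 72, 78, 91, 98, 105, 110, 121. Also R(4,4) = 18 and R(4,5) = 25. See [6].

**(R2)** r(a+b) ≥ r(a) + r(b) + min(a,b), by Xu, Xie and Radziszowski [7].

**(R3)** r(a+b−1) ≥ r(a) + r(b) − 2 for a, b ≥ 1; see [5, 8]. For a ≥ b this follows from (R2) and r(b) ≤ r(b−1) + b + 1.

**(R4)** r(4a) ≥ 6r(a), by Chung, Cleve and Dagum [3].

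We need two consequences. First,

$$r(i)\ge 6i-15\qquad(i\ge0). \tag{2}$$

This holds for i ≤ 20 by (R1), and extends to all i because r(i+20) ≥ r(i) + 121. Second,

$$r(a)>11a\qquad(a\ge320). \tag{3}$$

Indeed, (R4) gives r(80) ≥ 726 and r(320) ≥ 4356. Write a = 320q + 80p + v with q ≥ 1, 0 ≤ p ≤ 3 and 0 ≤ v ≤ 79. By (R2) and (2),

$$r(a)\ge 4356q+(726p+6v-15)+(80p+v).$$

Hence r(a) − 11a ≥ 836q − 74p − 4v − 15 > 0.

## 3. Differences of Ramsey numbers

Like the constructions in [2, 7], the two below duplicate some vertices and attach a new graph to the copies. The first uses copies of the kind in Mycielski's construction.

**Lemma 5.** If a triangle-free graph G has an induced path p₁p₂p₃p₄, then there is a triangle-free graph with |G| + 8 vertices and independence number at most α(G) + 2.

*Proof.* Add pairwise nonadjacent vertices q₁, …, q₄, joining q_i to N_G(p_i). The result is a subgraph of a blow-up of G, so it is triangle-free. Now add a path F = xzwy and join

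- x to q₁, q₂, q₃, and y to q₂, q₃, q₄;
- z to p₁, q₄, and w to p₄, q₁.

Each vertex of F has an independent neighbourhood, so there is still no triangle.

Let I be an independent set. Let J be the set of all p_i and q_i in I, and let S be the set of indices occurring in J. Put e = |J| − α(G[{p_i : i ∈ S}]). In I∖F, replace J by a largest independent subset of {p_i : i ∈ S}. This gives an independent set of G, so |I∖F| ≤ α(G) + e. It remains to show that e + |I∩F| ≤ 2.

Split S into maximal runs of consecutive indices. A run of length ℓ ≥ 2 is represented only by vertices q_i, and contributes ⌊ℓ/2⌋ to e. A run {i} contributes 1 if p_i, q_i ∈ I, and 0 otherwise. Hence e ≤ 2, which settles the case I∩F = ∅. Note also that |I∩F| ≤ 2.

If x ∈ I, then e ≤ 1. Equality requires p₄, q₄ ∈ I, and then I∩F = {x}. The case y ∈ I is symmetric.

By symmetry, only the case I∩F = {z} remains. Then p₁, q₄ ∉ I, so every contributing run lies in {1,2,3} and differs from {1}. There is at most one such run, and e ≤ 1. ∎

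**Lemma 6.** If a triangle-free graph G has an induced matching with m ≥ 2 edges, then there is a triangle-free graph with |G| + 6m vertices and independence number at most α(G) + m + 1.

*Proof.* Define a graph K on Z_{6m}. Two vertices at circular distance d are adjacent if d = 3m (a *diameter*), or if d < 3m/2 and 3 ∤ d. No diameter lies in a triangle, and every edge within a residue class modulo 3 is a diameter.

We claim that α(K) ≤ m + 1. An independent set inside one residue class has at most m vertices. Take any other independent set, of size ℓ, and consider the ℓ arcs between its cyclically consecutive elements. Every arc has length at least 3. At least two arcs have length not divisible by 3, and these are longer than 3m/2. Thus 6m > 3m + 3(ℓ−2), which gives ℓ ≤ m + 1.

The multiples of 3 induce a matching with m edges in K. Identify it with the given induced matching of G, and call its vertex set M. Construct G′ as follows.

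- Replace each u ∈ M in G by two nonadjacent copies u¹, u², each inheriting all adjacencies of u.
- Add F = Z_{6m}∖M, with the edges of K[F].
- For x ∈ F with x ≡ ε (mod 3), where ε ∈ {1,2}, join x to u^ε whenever xu ∈ E(K).

This adds 2m + 4m vertices.

The graph G′ − F is a blow-up of G, so it is triangle-free. A triangle meeting F would project to a triangle of K. In each case that triangle contains a diameter, which is impossible:

- If it has three vertices in F, two of them are congruent modulo 3.
- If it has two vertices in F, they are adjacent to the same copy u^ε, so they are congruent.
- If it has one vertex in F, the other two project into M.

Finally, let I be independent in G′, and put D = {u ∈ M : u¹, u² ∈ I}. Then |I∖F| ≤ α(G) + |D|. The set D ∪ (I∩F) is independent in K. Hence |I| ≤ α(G) + m + 1. ∎

Consider a triangle-free graph with α ≤ a and more than (2m−1)a vertices. Its degrees are at most a. So the neighbourhoods of the ends of at most m−1 edges leave more than a vertices uncovered, and these span an edge. An induced matching with m edges can therefore be chosen greedily. By Lemma 6, for m ≥ 2,

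$$r(a)>(2m-1)a\quad\Longrightarrow\quad r(a+m+1)\ge r(a)+6m. \tag{4}$$

**Proof of Theorem 3.** Put a = k − 1 ≥ 2. Since r(a) > 2a, a graph attaining r(a) is not bipartite. Its shortest odd cycle contains an induced four-vertex path, so Lemma 5 gives r(a+2) ≥ r(a) + 8.

For a ≥ 4, (R1) and (R2) give r(a) > 3a, so (4) gives r(a+3) ≥ r(a) + 12. For a = 2, 3 this follows from (R1). ∎

For κ ∈ {6,8}, put

$$g_\kappa(0)=0,\quad g_\kappa(1)=3,\quad g_\kappa(2)=8,\quad g_\kappa(i)=6i-\kappa\quad(i\ge3).$$

Note that g_κ(i) ≥ 6i − κ for all i ≥ 0.

**Lemma 7.** Let a ≥ 2 and i ≥ 0. Then r(a+i) ≥ r(a) + g₈(i). If r(a) + 6i ≥ 3598, then r(a+i) ≥ r(a) + g₆(i).

*Proof.* For i ≤ 2, use (R2) and Theorem 3. Now let i ≥ 3.

If a ≤ 6, then r(a) ≤ 6a − 7, and the first assertion follows from (2). If a ≥ 7, it follows from (R2), because r(i) + min(i,7) ≥ 6i − 8 by (R1) and (2).

For the second assertion there are three cases.

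- If i ≤ 7, then r(a) > 11·319. Together with (3), this gives r(a) > 11a. Apply (4) with m = i − 1.
- If i ≥ 8 and a ≥ 9, use (R2) and r(i) + min(i,9) ≥ 6i − 6.
- If a ≤ 8, the hypothesis forces i ≥ 320. Use (R2) and (3). ∎

## 4. Covering the triangles of a K₄-free graph

Define φ(0), …, φ(4) to be 0, 2, 4, 7, 10, and put φ(j) = 3j − 3 for j ≥ 5. For all j ≥ 0,

$$\varphi(j)\ge3j-3,\qquad \varphi(j+1)\ge\varphi(j)+2. \tag{5}$$

Let G be K₄-free. Let P be a maximum family of vertex-disjoint triangles, and put ν = |P|. Let H be the set of uncovered vertices. We identify vertex sets with the subgraphs they induce. Then H is triangle-free. More generally, the union of H with ℓ triangles of P cannot contain ℓ + 1 disjoint triangles.

Call a covered vertex v *good* if H + v is triangle-free, and *bad* otherwise. Call a triangle of P a *petal* if it has at least two bad vertices.

**Lemma 8.** Let xyc be a petal in which x and y are bad. Then there are distinct h, h′, h″ ∈ H such that xhh′ and yhh″ are triangles, and the following hold.

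- (a) None of ch, xh″, yh′ is an edge.
- (b) The vertex c is good.
- (c) No neighbour of c in H is adjacent to x or to y.
- (d) If xyc is replaced by xyh in P, then x, y, h are all good for the new family.

We call c the *tip* and h a *hub* of the petal.

*Proof.* Each of x and y forms a triangle with an edge of H. These two edges meet because P is maximum, and they are distinct because G is K₄-free. Write them as hh′ and hh″. Each edge listed in (a) would complete a K₄.

Suppose that c forms a triangle with an edge of H. This edge meets both hh′ and hh″, and it avoids h. So it is h′h″, which gives a triangle in H. This proves (b).

A triangle cxu with u ∈ H would be disjoint from yhh″ by (a), contradicting the choice of P. The same argument applies to y. This proves (c).

In (d), the new uncovered set is H′ = H − h + c. By (a), a triangle in H′ + x would be disjoint from yhh″, and a triangle in H′ + y would be disjoint from xhh′. Likewise a triangle in H′ + h would be disjoint from xyc. Each contradicts the choice of P. ∎

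**Lemma 9.** The graph G can be made triangle-free by deleting at most φ(ν) vertices.

The case ν = 1 is essentially the argument used in [5] to prove s(4) = 17.

*Proof.* The case ν = 0 is trivial. We need a triangle-free set of size |H| + 1 if ν = 1, of size |H| + 2 if 2 ≤ ν ≤ 4, and of size |H| + 3 if ν ≥ 5.

Let W be the set of good vertices. Adding an independent subset of W to H creates no triangle. Every triangle of P meets W, which settles ν = 1.

By Lemma 8(d), we may assume that either P has no petal, or some triangle of P lies in W. For ν ≥ 2 this gives |W| ≥ 4. Since G is K₄-free, W contains two nonadjacent vertices. This settles ν ≤ 4.

Now let ν ≥ 5, and suppose that there is no triangle-free set of size |H| + 3. Since R(4,3) = 9, we have |W| ≤ 8. Let p be the number of petals. If p = 0, then |W| ≥ 10. So p ≥ 1, some triangle lies in W, and |W| ≥ 2ν + 1 − p. Hence p ≥ 3.

Take three petals x_i y_i c_i, with tips c_i and with h_i, h_i′, h_i″ as in Lemma 8.

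*Case 1: no two of the three tips form a triangle with a vertex of H.*

Then c₁c₂c₃ is a triangle, since otherwise H + c₁ + c₂ + c₃ is triangle-free. Let w be any other good vertex. If w were nonadjacent to two tips c_i and c_j, then H + w + c_i + c_j would be triangle-free. As G is K₄-free, w is nonadjacent to exactly one of the three tips.

There are at least four such w: three in the triangle contained in W, and one in a fifth triangle. So two of them, w and w′, miss the same tip c_i. Both are adjacent to the other two tips, so w and w′ are nonadjacent. Thus {w, w′, c_i} is an independent subset of W, a contradiction.

*Case 2: after renumbering, c₁c₂u is a triangle with u ∈ H.*

By Lemma 8(a), u differs from h₁ and h₂. By Lemma 8(c), u has no neighbour in X = {x₁, y₁, x₂, y₂}. If h₁ ≠ h₂, then x₁y₁h₁, x₂y₂h₂ and c₁c₂u are three disjoint triangles replacing two. So h₁ = h₂; call this vertex h.

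The set (H − h) ∪ X has |H| + 3 vertices, so it contains a triangle Δ. This triangle meets X, and therefore avoids u. It has at most two vertices in X, because X ⊆ N(h).

If Δ avoids {x_i, y_i} for some i ∈ {1,2}, then Δ, x_i y_i h and c₁c₂u are disjoint. Otherwise we may assume by symmetry that Δ = x₁x₂v with v ∈ H − h. Then h₁″ ≠ v, since x₁h₁″ is not an edge. Also h₁″ ≠ u, since y₁u is not an edge. So Δ, y₁hh₁″ and c₁c₂u are disjoint.

Either way, three triangles replace two, a contradiction. ∎

## 5. Reduction to Ramsey numbers

The *deficiency* δ of a graph H is the number of vertices missed by a maximum matching. A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching.

As in [1], we use the Gallai–Edmonds theorem. We need the following form [4, §2.2]: there is a set S ⊆ V(H) such that H − S has exactly |S| + δ components, all factor-critical. We also use the values s(1), …, s(4) = 5, 10, 13, 17 from [5].

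**Proposition 10.** If gap(n) ≥ t ≥ 1, then there are integers a ≥ 2 and j ≥ 0 such that

$$2a+j=n+1-2t\qquad\text{and}\qquad n\le r(a)+\varphi(j).$$

*Proof.* Put ψ = n + 1 − 2t. Since φ is increasing, it suffices to obtain 2a + j ≤ ψ in place of equality. We use induction on t, and apply (5) throughout.

For t = 1, take (a,j) = (2, n−5). If n ≥ 3t + 4, take (a,j) = (2, n−3−2t), for which r(2) + 3j − 3 ≥ n. So assume that t ≥ 2 and n ≤ 3t + 3. The known values of s then give t ≥ 5 and n ≥ 18.

Let G have n vertices and gap at least t. If G contains K₄, then gap(n−4) ≥ t − 1. Take the pair given by induction and increase j by 2. We may therefore assume that G is K₄-free. Then α := α(G) ≥ 4, because R(4,4) = 18.

Choose a maximum family P of ν disjoint triangles whose uncovered graph H has the least possible deficiency δ. We have

$$t\le \nu+\frac{|H|+\delta}{2}-\alpha,\qquad\text{that is,}\qquad \psi\ge 2\alpha+\nu+1-\delta. \tag{6}$$

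If δ ≤ 1, then (a,j) = (α,ν) works by Lemma 9.

Now let δ ≥ 2, and take S as above. Let H₁, …, H_q be the components of H − S, where q = |S| + δ. Order them so that their independence numbers satisfy a₁ ≥ … ≥ a_q. We have a₁ + … + a_q ≤ α. A component with a_i = 1 is a single vertex, since it is a triangle-free clique of odd order.

If a₁ = 1, then (6) gives t ≤ ν + q − α. Hence n ≥ 3ν + q ≥ 3t + 3α − 2q ≥ 3t + 4, which was excluded. So a₁ ≥ 2. Put

$$A=a_1+\dots+a_{q-1}-(q-2)\ge a_1,\qquad J=\nu+|S|+q-2.$$

Applying (R3) q − 2 times gives |H₁| + … + |H_{q−1}| ≤ r(A) + 2(q−2). Together with (6), this yields

$$\psi\ge 2A+J+2a_q-1,\qquad n\le r(A)+3J+|H_q|-(q-2). \tag{7}$$

Three cases follow directly from (7).

- If J = 0, take (a,j) = (A + a_q − 1, 1). By (R3), n ≤ r(a) + 2.
- If J ≥ 1 and a_q ≥ 6, take (a,j) = (A + a_q, J − 1). By (R2), n ≤ r(a) − 6 + 3J = r(a) + 3j − 3.
- If 2 ≤ a_q ≤ 5, or if a_q = 1 and q ≥ 3, then |H_q| − (q−2) ≤ 6a_q − 6. Take (a,j) = (A, J + 2a_q − 1). Again n ≤ r(a) + 3j − 3.

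In the remaining case q = 2, a₂ = 1 and J ≥ 1. Then S is empty and ν ≥ 1. The graph H consists of the factor-critical graph H₁ and an isolated vertex z.

Fix T ∈ P. We claim that some good vertex of T is nonadjacent to z. Suppose not. Then T has a bad vertex, since G is K₄-free.

- Suppose T = xyv and only v is bad. Replace T by xyz. The new uncovered graph H₁ + v has a perfect matching, because v has a neighbour in H₁.
- Suppose T = xyc is a petal with tip c. Its hub h lies in H₁. Replace T by xyh. The new uncovered graph has a perfect matching, formed by cz and a perfect matching of H₁ − h.

Both cases contradict the minimality of δ, which proves the claim.

Let u ∈ T be good and nonadjacent to z. Then H₁ + u is triangle-free and contains no neighbour of z. Hence |H| = |H₁ + u| ≤ r(α−1). Take (a,j) = (α−1, ν+1). Then 2a + j ≤ ψ by (6), and n = |H| + 3ν ≤ r(a) + 3j − 3. ∎

## 6. Proofs of Theorems 1 and 2

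Suppose that gap(n) ≥ t ≥ 1, and take a and j from Proposition 10. Put

$$b=\lceil n/2\rceil-t,\qquad i=b-a.$$

Then j = 2i + 1 if n is even, and j = 2i if n is odd. In particular i ≥ 0. The relevant values are:

| | i = 0 | i = 1 | i = 2 | i ≥ 3 |
|---|---|---|---|---|
| φ(2i+1) | 2 | 7 | 12 | 6i |
| φ(2i) | 0 | 4 | 10 | 6i − 3 |
| g_κ(i) | 0 | 3 | 8 | 6i − κ |

**Proof of Theorem 1.** For n ≤ 4 we have gap(n) = f(n) = 0. Otherwise use the notation above with t = gap(n). Then gap(n) − f(n) = α(n) − b.

Lemma 7 always applies with κ = 8. If n ≥ 3600, it also applies with κ = 6, since r(a) + 6i ≥ n − 2. Combining it with n ≤ r(a) + φ(j) and the table gives

$$n\le r(b)+\kappa\quad(n\text{ even}),\qquad n\le r(b)+\kappa-3\quad(n\text{ odd}).$$

If gap(n) > f(n), then b < α(n), so r(b) ≤ R − 1. This proves both statements about the exceptional values.

The table gives φ(j) ≤ g₆(i+1). For n ≥ 3600 we therefore have n ≤ r(b+1). This means α(n) ≤ b + 1, and completes part 1.

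The table also gives

$$\varphi(2i+1)+3\le g_8(i+2),\qquad \varphi(2i)+4\le g_8(i+2).$$

Hence the odd number n′ = 2⌈n/2⌉ + 3 satisfies n′ ≤ r(b+2). In particular α(n) ≤ b + 2, which completes part 2. Moreover

$$\operatorname{gap}_2(n')\ge f(n')\ge \lceil n/2\rceil+2-(b+2)=t.$$

Taking n = s(t) gives s₂(t) ≤ n′ ≤ s(t) + 4. ∎

**Proof of Theorem 2.** Suppose that gap(n) > f(n), and use the notation above with t = f(n) + 1. Then b = k − 1, and r(b) − r(b−1) ≥ 13 by hypothesis. If i ≥ 1, Lemma 7 gives

$$r(b)\ge r(a)+g_8(i-1)+13\ge r(a)+6i-1.$$

By the table, n ≤ r(b) + 2 if n is even, and n ≤ r(b) if n is odd. The same holds when i = 0. Since n ≥ R_k = r(b) + 1, the number n must be the even member of {R_k, R_k + 1}.

In particular there is no exception at n + 1, which is less than R_{k+1}. So gap(n) ≤ gap(n+1) = f(n+1) = f(n) + 1. If n = R_k, equality holds by (1).

It remains to treat even n = R_k + 1. Put t = f(n) + 1 = n/2 − k + 1. An n-vertex graph with neither K₄ nor two disjoint triangles has θ ≥ n/2. If it also has α < k, its gap is at least t. So the stated condition is sufficient.

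Conversely, suppose that gap₂(n) < t and that G has n vertices and gap t. Then G contains a triangle T. Part 2 of Theorem 1 gives

$$\operatorname{gap}(n-3)=t-1,\qquad \operatorname{gap}(n-4)=t-2,\qquad \operatorname{gap}(n-6)=t-3.$$

The last two equalities show that G contains neither K₄ nor two disjoint triangles. It remains to prove α(G) < k.

The graph H = G − T is triangle-free and (t−1)-extremal. Since θ(H) ≥ θ(G) − 1, we have α(H) = α(G). By [5], every component of a triangle-free extremal graph is factor-critical and has at least five vertices. As |H| is odd, H has an odd number 2p + 1 of components. Thus θ(H) = n/2 − 1 + p and α(H) = k − 1 + p. Each component has independence number at least 2, so k − 1 − p ≥ 2. Applying (R3) 2p times gives

$$r(k-1)-1=|H|\le r(k-1-p)+4p.$$

If p ≥ 1, Lemma 7 gives

$$r(k-1)-r(k-1-p)\ge 13+g_8(p-1)\ge\max(13,\,6p-1)>4p+1,$$

a contradiction. So p = 0 and α(G) = k − 1. ∎

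## 7. Proof of Theorem 4

We use the following results of [5].

- s(5) ≥ 20, s(6) ≥ 23, s(7) ≥ 26 and s(10) = 35.
- A 4-extremal graph either has α = 4, or is triangle-free with α = 5.
- A triangle-free 10-extremal graph has α = 8.
- gap₂(n) = f(n), unless n is even and n or n − 1 is a Ramsey number.

Deleting a clique from an extremal graph lowers the gap by exactly 1 and preserves α. This is because the gap must decrease, while θ decreases by at most 1.

The upper bounds follow from f(27) = 7, f(33) = 9 and f(39) = 11.

Suppose that a 7-extremal graph G has 26 vertices. It is K₄-free because s(6) > 22. So α(G) ≥ 5, as R(4,5) = 25. We have gap₂(26) = 6, gap₂(23) = 5 and gap₂(20) = 4. Hence we can delete two triangles in succession to obtain a 5-extremal graph G′ on 20 vertices, which contains a triangle and has α(G′) ≥ 5.

For every triangle T of G′, the graph G′ − T is 4-extremal with α ≥ 5. It is therefore triangle-free with α = 5. Thus α(G′) = 5, and G′ has no two disjoint triangles. Lemma 9 gives a triangle-free induced subgraph of G′ on 18 vertices, contradicting r(5) = 17. Hence s(7) = 27.

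If gap₂(n) < t ≤ gap(n), then deleting a triangle shows that n ≥ s(t−1) + 3. Since gap₂(29) = 7, we get s(8) ≥ 30. Since gap₂(32) = 8, we then get s(9) = 33.

Finally, suppose that s(11) ≤ 38. Since gap₂(38) = 10, an 11-extremal graph G contains a triangle T and has exactly 38 vertices. It is K₄-free because s(10) > 34, and it has no two disjoint triangles because s(9) > 32. So G − T is triangle-free and 10-extremal, which gives α(G) = 8. Lemma 9 gives a triangle-free induced subgraph on 36 vertices, contradicting r(8) = 35. Hence s(11) = 39. ∎
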